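\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bs}{\backslash}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zg}{\mathcal{Z}(\mathfrak{g})}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\CS}{\mathscr{C}}
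\newcommand{\cusp}{{}^{\circ}\mathscr{C}}
\newcommand{\dX}{\partial X}
\newcommand{\ts}{\tilde{\sigma}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcounter{nber}
\newcommand{\SecPar}{\par\medskip\stepcounter{nber}\noindent\thesection.\arabic{nber}\quad}

\title{Cusp forms for convex-cocompact groups:\\ a short proof of Becker's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Gamma$ be a convex-cocompact, noncocompact subgroup of a simple linear Lie group $G$ of real rank one. G.~Becker proved that the closure of the space of cusp forms in $L^2(\Gamma\bs G,\varphi)$ is the sum of the discrete series part and the stable part of the Bunke--Olbrich Plancherel decomposition. We give a short proof of this theorem in the same generality. It rests on two observations about the group $G$ alone. Convolution with a Schwartz function is pseudolocal at the boundary of the symmetric space, and a first difference of the normalised constant term is a bounded operator on $L^2(G)$.
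\end{abstract}

\section{Introduction}

\SecPar Let $G$ be a connected simple linear Lie group of real rank one, with symmetric space $X=G/K$ and geodesic boundary $\dX=G/P$. Let $\Gamma\subset G$ be a torsion-free discrete subgroup with limit set $\Lambda$ and ordinary set $\Omega=\dX\smallsetminus\Lambda$. Throughout, $\Omega$ is nonempty and $\Gamma$ is convex-cocompact, that is, $\Gamma\bs(X\cup\Omega)$ is compact. We fix a finite-dimensional unitary representation $(\varphi,V_\varphi)$ of $\Gamma$. As in \cite{BO}, we assume that $X\neq\OO H^2$, or else that the critical exponent $\delta_\Gamma$ in the normalisation of \cite{BO} is negative.

\SecPar Bunke and Olbrich \cite{BO} decomposed the right regular representation as
\begin{equation}\label{eq:plancherel}
L^2(\Gamma\bs G,\varphi)=L^2_{ac}\oplus L^2_{ds}\oplus L^2_{res}\oplus L^2_U .
\end{equation}
The first summand consists of wave packets of Eisenstein series, and the second is a sum of discrete series representations. The last two come from invariant distributions supported on $\Lambda$: the residues of Eisenstein series and the ``stable'' distributions, respectively.

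\SecPar A function $f$ in the Schwartz space $\CS(\Gamma\bs G,\varphi)$ is a \emph{cusp form} if
\[
f^\Omega(g,h):=\int_N f(gnh)\,dn=0\qquad (g,h\in G,\ gP\in\Omega),
\]
where $N$ is the unipotent radical of $P$. Let $\cusp(\Gamma\bs G,\varphi)$ be the space of cusp forms. We prove the following.

\begin{mainthm}
$\overline{\cusp(\Gamma\bs G,\varphi)}=L^2_{ds}\oplus L^2_U$.
\end{mainthm}

\SecPar For $\Gamma=\{e\}$ this is due to Harish-Chandra \cite{HC66,HC76}. The general statement was formulated by Olbrich \cite[p.~116]{Olb} and is the main result of Becker's thesis \cite{Be}, which contains the only earlier proof known to us. For the discrete series, Becker establishes a scalar product formula for boundary distributions. This requires Green's formula and a case-by-case study, based on Collingwood's work, of embeddings into principal series. For the other summands he determines the asymptotics of a dual horospherical transform by $\mathrm{SU}(1,2)$-reduction, and he computes constant terms of wave packets through Eisenstein integrals. None of these steps is needed below. On the other hand, we do not recover his finer description of the multiplicity spaces of the discrete series.

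\SecPar The main difficulty is to produce enough Schwartz functions in $L^2_{ds}$, because Poincar\'e series of discrete series coefficients need not converge. Let $F$ be the discrete series component of a compactly supported function $f$ of fixed $K$-type, orthogonal to $L^2_{res}\oplus L^2_U$. We write $f=F+R_zg$, where $g$ is square-integrable on $\Gamma\bs G$ and $z$ is a central element of the enveloping algebra which kills the relevant discrete series. Let $\Phi$ be the reproducing kernel of these discrete series on $G$, and let $U$ be a small neighbourhood of a point $\xi\in\Omega$. Then
\[
F=\bigl(F+R_z(1_Ug)\bigr)*\Phi ,
\]
and the distribution in parentheses vanishes near $\xi$. An elementary kernel estimate (Lemma \ref{lem:pseudolocal}) now shows that $F$ has Schwartz decay near $\xi$.

\SecPar The second difficulty is that the constant term is not continuous in the $L^2$-norm. However, the Plancherel density of $G$ vanishes at most to second order. Therefore the difference of the normalised constant terms along two concentric horospheres at distance one is $L^2$-continuous (Lemma \ref{lem:S}). This difference vanishes on the closure of the space of cusp forms, and it detects both $L^2_{ac}$ and $L^2_{res}$.

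\SecPar Like Becker, we quote the Plancherel theorem of \cite{BO}, which defines the terms in the statement, together with classical results on $G$. They are stated in Section \ref{ssec:known}. No result of \cite{Be} is assumed, but several ideas are borrowed from it: testing the closure against horospherical integrals, reducing to smoothed wave packets of compact spectral support, and Lemma \ref{lem:limitset}, whose expansion comes from \cite[Section 6]{BO}. The Jacquet module argument in Lemma \ref{lem:tempered} is the one used by Wallach \cite{Wa84} for arithmetic groups. The introduction of \cite{BO} points out that invariant differential operators can isolate embedded eigenvalues. The use of horospherical integrals as a translation representation goes back to Lax and Phillips \cite{LP}.

\section{Cusp forms and the Plancherel decomposition}

\subsection{Geometric preliminaries}

We fix notation and record one integral estimate.

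\medskip
Let $G=KAN$ be an Iwasawa decomposition with Cartan involution $\theta$. Put $M=Z_K(A)$ and $P=MAN$, and let $w\in K$ represent the nontrivial Weyl group element. The Lie algebras of $G,P,N,\theta N$ are $\g,\p,\n,\bar\n$. We write $\U(\g)$ for the complexified enveloping algebra, $\Zg$ for its centre, and $L_D,R_D$ for the left and right regular actions of $D\in\U(\g)$.

Let $H\in\mathrm{Lie}(A)$ be the element on which the short positive root equals $1$. Put $a_t=\exp(tH)$ and $\rho=\frac12\mathrm{tr}(\mathrm{ad}\,H|_\n)$. Define $b(x)\in\RR$ and $r(x)\geq0$ by
\[
x\in Ka_{b(x)}N,\qquad x\in Ka_{r(x)}K .
\]
Then $r(x)$ is the distance from $eK$ to $xK$. We have $|b(x)|\leq r(x)$, and $b(\theta n)\geq 0$ for $n\in N$. We normalise measures by $\int_Kdk=1$ and $\int_Ne^{-2\rho b(\theta n)}dn=1$, and we put $dx=e^{-2\rho t}\,dn\,dt\,dh$ for $x=na_th$, $h\in K$. Set
\[
\omega_d(x)=e^{-\rho r(x)}(1+r(x))^{-d}.
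\]
Spheres of radius $r$ have volume $O(e^{2\rho r})$, so $\omega_1\in L^2(G)$.

\begin{lem}\label{lem:HC}
There is $m\in L^1(N)$ such that $\omega_3(na_t)\leq e^{\rho t}(1+|t|)^{-1}m(n)$ for all $n\in N$ and $t\in\RR$.
\end{lem}

\begin{proof}
Apply $|b|\leq r$ to $(na_t)^{-1}$ and to $\theta(na_t)$. This gives $r(na_t)\geq|t|$ and $r(na_t)\geq b(\theta n)-t$, hence also $2r(na_t)\geq b(\theta n)$. So we can take $m(n)=e^{-\rho b(\theta n)}(1+b(\theta n)/2)^{-2}$, which is integrable by \cite[Theorem 4.5.4]{Wa1}.
\end{proof}

A property holds \emph{near} $\xi\in\dX$ if it holds on the preimage in $G$ of a neighbourhood of $\xi$ in $\bar X=X\cup\dX$. For $O\subset\dX$ put $K(O)=\{k\in K\mid kP\in O\}$. The sets $K(O)\{a_t\mid t>s\}K$, with $O$ an open neighbourhood of $\xi$, form a basis of such preimages.

Call $U\subset G$ \emph{$\Omega$-bounded} if its image in $X$ is relatively compact in $X\cup\Omega$. Since $\Gamma$ acts properly on $X\cup\Omega$, such a set meets only finitely many of its $\Gamma$-translates. Hence
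\begin{equation}\label{eq:localL2}
\|f\|_{L^2(U)}\leq C_U\|f\|\qquad(f\in L^2(\Gamma\bs G,\varphi)).
\end{equation}
The closure in $\bar X$ of a horoball is obtained by adding its base point. Therefore
\[
B_s(O):=K(O)\,N\,\{a_t\mid t\geq s\}\,K
\]
is $\Omega$-bounded whenever $\bar O\subset\Omega$. We abbreviate $B_0(O)$ to $B(O)$.

\subsection{Schwartz functions and their constant terms}

\begin{dfn}
A smooth function $f$ on $G$ is \emph{Schwartz on} $U\subset G$ if $|L_DR_{D'}f|/\omega_d$ is bounded on $U$ for all $D,D'\in\U(\g)$ and $d\geq0$. The space $\CS(\Gamma\bs G,\varphi)$ consists of the smooth functions $f\colon G\to V_\varphi$ with $f(\gamma x)=\varphi(\gamma)f(x)$ for $\gamma\in\Gamma$ which are Schwartz on every $\Omega$-bounded set. By compactness, it suffices that $f$ be Schwartz near every point of $\Omega$. We write $\CS(G)$ for the scalar functions that are Schwartz on $G$.
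\end{dfn}

This is the space considered in \cite{Be}. It lies in $L^2(\Gamma\bs G,\varphi)$, because the $\Gamma$-translates of some $\Omega$-bounded set cover $G$. Define the normalised constant term by
\[
\Rad f(k,t,h)=e^{-\rho t}\int_Nf(kna_th)\,dn\qquad(k,h\in K,\ t\in\RR).
\]
If $f$ is Schwartz on $B_s(O)$, then Lemma \ref{lem:HC} gives
\begin{equation}\label{eq:decay}
e^{-\rho t}\int_N|f(kna_th)|\,dn\leq C(1+|t|)^{-1}\qquad(k\in K(O),\ t\geq s,\ h\in K),
\end{equation}
and it justifies differentiation under the integral. By the Iwasawa decomposition, $f\in\CS(\Gamma\bs G,\varphi)$ is a cusp form if and only if $\Rad f$ vanishes on $K(\Omega)\times\RR\times K$.

Right translations preserve the Schwartz space and the space of cusp forms. Hence
\[
W:=\overline{\cusp(\Gamma\bs G,\varphi)}\subset L^2(\Gamma\bs G,\varphi)
\]
is a closed $G$-invariant subspace.

\subsection{Known results}\label{ssec:known}

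This section lists the results from representation theory that we quote.

\medskip
For $\sigma\in\hat M$ and $\lambda\in\CC$, let $H^{\sigma,\lambda}_\infty$ be the space of smooth functions $v\colon G\to V_\sigma$ with
\[
v(xma_tn)=e^{(\lambda-\rho)t}\sigma(m)^{-1}v(x).
\]
The group $G$ acts on it by left translations, denoted by $\pi$. Let $H^{\sigma,\lambda}_K$ be the subspace of $K$-finite vectors, and let $H^{\sigma,\lambda}_{-\infty}$ be the dual of $H^{\ts,-\lambda}_\infty$, where $\ts$ is dual to $\sigma$. Restriction to $K$ identifies these spaces for different $\lambda$. For $u\in H^{\sigma,\lambda}_{-\infty}\otimes V_\varphi$ and $v\in H^{\ts,-\lambda}_\infty$ put
\[
c_{u,v}(x)=\langle u,\pi(x)v\rangle\in V_\varphi .
\]
Then $L_DR_{D'}c_{u,v}=c_{\pi(D)u,\pi(D')v}$.

We use the Knapp--Stein integral $Ju(g)=\int_Nu(gnw)\,dn$ in two situations. For $v\in H^{\ts,-\lambda}_\infty$ with $\lambda>0$ it converges absolutely. For a distribution $u$ with $gP\notin\supp u$, it is the integral of a compactly supported distribution on $N$. It is then smooth in $g$, and $J\pi(D)u=L_DJu$.

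\begin{thm}[{see \cite[Chapters 3--5, 7, 8]{Wa1}}]\label{thm:classical}\leavevmode
\begin{enumerate}
\item If $V$ is an irreducible tempered $(\g,K)$-module, then $V/\n V$ is finite-dimensional, and the eigenvalues of $H$ on it have real part at least $\rho$.
\item The $K$-finite matrix coefficients of the discrete series belong to $\CS(G)$. A given $K$-type occurs in only finitely many discrete series representations.
\item No discrete series representation has the infinitesimal character of some $H^{\sigma,i\nu}_K$ with $\nu\in\RR$.
\end{enumerate}
\end{thm}

\begin{rem}
We recall the reasons for the bound in (1) and for (3). By Frobenius reciprocity, an eigenvalue $\rho-\lambda$ with $\re\lambda>0$ would embed $V$ in some $H^{\sigma,\lambda}_K$. The unique irreducible submodule of the latter is the Langlands module, which is not tempered. For (3), if $G$ has a discrete series, then a Cartan subalgebra containing $H$ has a real root. The parameter of $H^{\sigma,i\nu}_K$ takes a value in $i\RR$ on its coroot, whereas the parameter of a discrete series is real and nonzero on every coroot.
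\end{rem}

Fix $\sigma\in\hat M$ and a unit vector $v\in H_K^{\ts,0}$. Let $v_\nu\in H^{\ts,-i\nu}_K$ be the vector with the same restriction to $K$. We identify the complex conjugate of $V_{\ts}$ with $V_\sigma$. For compactly supported $F\in L^2(G,V_\varphi)$ define
\[
\hat F(\nu,k)=\int_G\overline{v_\nu(x^{-1}k)}\otimes F(x)\,dx\qquad(\nu\in\RR,\ k\in K).
\]
Let $p_\sigma(\nu)$, $\nu>0$, be the Plancherel density of $G$ at the representation $H^{\sigma,i\nu}$. Put $p_\sigma(-\nu)=p_{\sigma^w}(\nu)$, in accordance with the equivalence $H^{\sigma,-i\nu}\simeq H^{\sigma^w,i\nu}$.

\begin{thm}[Plancherel theorem for $G$; {\cite{HC76}, \cite[Chapter 13]{Wa2}}]\label{thm:PlG}\leavevmode
\begin{enumerate}
\item We have $\int_\RR\|\hat F(\nu,\cdot)\|_{L^2(K)}^2\,p_\sigma(\nu)\,d\nu\leq2\|F\|^2$. Thus $\hat F$ is defined for all $F\in L^2(G,V_\varphi)$.
\item Let $u(\nu)\in H^{\sigma,i\nu}_{-\infty}\otimes V_\varphi$ be a measurable family which is bounded in $L^2(K)$ and has compact support in $\nu\in(0,\infty)$. Then $F=\int_0^\infty c_{u(\nu),v_\nu}\,p_\sigma(\nu)\,d\nu$ lies in $L^2(G,V_\varphi)$, and $\hat F(\nu,\cdot)=u(\nu)$ for almost all $\nu>0$.
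\item There is $c>0$ such that $p_\sigma(\nu)\geq c\min(1,\nu^2)$.
\end{enumerate}
\end{thm}

Part (3) is read off from the explicit formula for the density \cite{KS,Mi}. It is a polynomial, possibly multiplied by a hyperbolic tangent or cotangent, it is positive for $\nu\neq0$, and it vanishes at most to order two at $0$.

For $\lambda\geq0$, let $I_\Lambda(\sigma_\lambda,\varphi)$ be the space of $\Gamma$-invariant elements of $H^{\sigma,\lambda}_{-\infty}\otimes V_\varphi$ supported on $\Lambda$. Its \emph{stable} subspace is
\[
U_\Lambda(\sigma_\lambda,\varphi)=\{u\in I_\Lambda(\sigma_\lambda,\varphi)\mid Ju(g)=0\text{ whenever }gP\in\Omega\}.
\]
Let $\mathcal H_{\sigma,\nu}$ be the Hilbert space of $\Gamma$-invariant, locally square-integrable sections over $\Omega$ of the bundle underlying $H^{\sigma,i\nu}_{-\infty}\otimes V_\varphi$, with the $L^2$-norm over $\Gamma\bs\Omega$.

\begin{thm}[{\cite[Theorem 11.1 and Sections 4--10]{BO}}]\label{thm:BO}
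There is an orthogonal $G$-invariant decomposition \eqref{eq:plancherel} with the following properties.
\begin{enumerate}
\item There are continuous linear maps $\ext\colon\mathcal H_{\sigma,\nu}\to(H^{\sigma,i\nu}_{-\infty}\otimes V_\varphi)^\Gamma$, depending continuously on $\nu>0$, with $(\ext\psi)|_\Omega=\psi$. The wave packets
\[
E(\psi,v)=\int_0^\infty c_{\ext\psi(\nu),v_\nu}\,p_\sigma(\nu)\,d\nu ,
\]
where $\psi$ is bounded, measurable and compactly supported in $(0,\infty)$, induce up to normalisation a unitary $G$-isomorphism
\[
\bigoplus_{\sigma\in\hat M}\int^\oplus_{(0,\infty)}\mathcal H_{\sigma,\nu}\,\hat\otimes\,H^{\ts,-i\nu}\;p_\sigma(\nu)\,d\nu\;\simeq\;L^2_{ac}.
\]
Here $H^{\ts,-i\nu}$ is the Hilbert completion of $H^{\ts,-i\nu}_K$.
\item $L^2_{ds}$ is the Hilbert sum of the spaces $N_\pi\hat\otimes V_\pi$ over the discrete series. The multiplicity space $N_\pi$ consists of continuous linear maps $u\colon V_{\pi,\infty}\to V_\varphi$ on the smooth vectors, and $u\otimes v$ corresponds to the function $x\mapsto u(\pi(x)v)$.
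\item Each $I_\Lambda(\sigma_\lambda,\varphi)$ is finite-dimensional, and for fixed $\sigma$ it is nonzero for only finitely many $\lambda\geq0$. For $\lambda>0$, the map $u\otimes v\mapsto c_{u,v}$ identifies it with the multiplicity space in $L^2(\Gamma\bs G,\varphi)$ of the Langlands quotient of $H^{\ts,-\lambda}_K$. It is then the orthogonal sum of $U_\Lambda(\sigma_\lambda,\varphi)$ and the space $E_\Lambda(\sigma_\lambda,\varphi)$ of residues of $\ext$.
\item $L^2_U$ is the closed span of the $c_{u,v}$ with $\lambda\geq0$, $u\in U_\Lambda(\sigma_\lambda,\varphi)$ and $v\in H^{\ts,-\lambda}_K$. Likewise, $L^2_{res}$ is the closed span of those with $\lambda>0$ and $u\in E_\Lambda(\sigma_\lambda,\varphi)$.
\end{enumerate}
\end{thm}

We denote the right $K$-isotypic component of type $\tau\in\hat K$ by appending $(\tau)$. Only finitely many $\sigma$ contribute to a given $\tau$. In particular, $(L^2_{res}\oplus L^2_U)(\tau)$ is finite-dimensional.

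Finally, $G$ is of type I, so every bounded $G$-intertwining operator is decomposable: it acts through a measurable family of operators on the multiplicity spaces \cite[Theorem 3.24]{Fu}. We shall apply this to the orthogonal projection onto $W$.

\subsection{Tempered modules of Schwartz functions are cuspidal}

The next lemma covers both the discrete series and the parameter $\lambda=0$.

\begin{lem}\label{lem:tempered}
Let $V\subset\CS(\Gamma\bs G,\varphi)$ be a $(\g,K)$-submodule for the right action which is a finite direct sum of irreducible tempered modules. Then $V$ consists of cusp forms.
\end{lem}

\begin{proof}
Fix $k\in K(\Omega)$, and let $y(t)\colon V\to V_\varphi$ be the map $f\mapsto\Rad f(k,t,e)$. Since $a_t$ normalises $N$ and $dn$ is right invariant, $y(t)$ factors through $V/\n V$. Differentiation gives $y'(t)=y(t)\circ(H-\rho)$, so that
\[
y(t)=y(0)\circ e^{t(H-\rho)}.
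\]
By Theorem \ref{thm:classical}(1), this is an exponential polynomial whose exponents have nonnegative real part. By \eqref{eq:decay}, it tends to $0$ as $t\to+\infty$. Hence it vanishes identically. As $V$ is $K$-stable, $\Rad f(k,t,h)=0$ for all $f\in V$, $t\in\RR$ and $h\in K$.
\end{proof}

\subsection{Distributions supported on the limit set}

Here we compute the constant terms of the corresponding matrix coefficients and deduce that $L^2_U\subset W$.

\begin{lem}\label{lem:limitset}
Let $\lambda\geq0$, $u\in I_\Lambda(\sigma_\lambda,\varphi)$ and $v\in H^{\ts,-\lambda}_K$.
\begin{enumerate}
\item If $\lambda>0$ or $u\in U_\Lambda(\sigma_\lambda,\varphi)$, then $c_{u,v}\in\CS(\Gamma\bs G,\varphi)$.
\item If $\lambda>0$, then $\Rad c_{u,v}(k,t,h)=e^{-\lambda t}\langle Ju(k),Jv(h^{-1})\rangle$ for $k\in K(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ range over a compact subset of $K(\Omega)$. The distributions $u_k(n)=u(knw)$ on $N$ form a bounded family with supports in a fixed compact set. Writing the pairing as an integral over the open Bruhat cell, we have
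\begin{equation}\label{eq:cell}
c_{u,v}(kx)=\int_N\langle u_k(n),v(x^{-1}nw)\rangle\,dn .
\end{equation}
For $x=a_th$ the test function is
\begin{equation}\label{eq:scale}
v(h^{-1}a_{-t}nw)=e^{-(\lambda+\rho)t}\,v\bigl(h^{-1}(a_{-t}na_t)w\bigr).
\end{equation}
As $t\to+\infty$, the last factor is $v(h^{-1}w)+O(e^{-t})$ in $C^\infty(N)$, uniformly in $h\in K$. Therefore
\[
c_{u,v}(ka_th)=e^{-(\lambda+\rho)t}\bigl(\langle Ju(k),v(h^{-1}w)\rangle+O(e^{-t})\bigr).
\]
This argument does not use $\Gamma$-invariance, so it also applies to $\pi(D)u$ and $\pi(D')v$. If $Ju$ vanishes over $\Omega$, then so does $J\pi(D)u$. This proves (1).

For (2), put $q(n)=v(h^{-1}a_{-t}n^{-1}w)$. Since $\lambda>0$, this function is integrable over $N$, and \eqref{eq:scale} gives $\int q=e^{(\rho-\lambda)t}Jv(h^{-1})$. By \eqref{eq:cell}, $c_{u,v}(kna_th)=(u_k*q)(n)$, where the convolution is on $N$ and includes the pairing. This is integrable by (1). Choose $\beta\in C_c^\infty(N)$ with $\int\beta=1$. Then $\beta*u_k$ is a test function, and Fubini's theorem gives
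\[
\int u_k*q=\int(\beta*u_k)*q=\Bigl\langle\int\beta*u_k,\int q\Bigr\rangle=e^{(\rho-\lambda)t}\langle Ju(k),Jv(h^{-1})\rangle .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:U}
$L^2_U\subset W$.
\end{cor}

\begin{proof}
Let $u\in U_\Lambda(\sigma_\lambda,\varphi)$. The functions $c_{u,v}$ with $v\in H^{\ts,-\lambda}_K$ are Schwartz by Lemma \ref{lem:limitset}(1). For $\lambda>0$ they are cusp forms by Lemma \ref{lem:limitset}(2). For $\lambda=0$ they are cusp forms by Lemma \ref{lem:tempered}, because $H^{\ts,0}_K$ is a finite direct sum of irreducible tempered modules.
\end{proof}

\subsection{The contribution of the discrete series}

We first prove that convolution with a Schwartz function on $G$ is pseudolocal at the boundary. We then use this to show that $L^2_{ds}\subset W$.

\medskip
Let $\Dst$ be the space of finite sums of distributions $L_DR_{D'}\psi$ with $\psi\in L^2(G,V_\varphi)$. These are tempered distributions. So for $\Psi\in\Dst$ and $\Phi\in\CS(G)$, the smooth function
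\[
(\Psi*\Phi)(x)=\int_G\Psi(y)\Phi(y^{-1}x)\,dy
\]
is defined by duality. Let $D\mapsto D^t$ be the anti-automorphism of $\U(\g)$ which is $-1$ on $\g$. Then
\begin{equation}\label{eq:conv}
(L_D\Psi)*\Phi=L_D(\Psi*\Phi),\quad(R_D\Psi)*\Phi=\Psi*L_{D^t}\Phi,\quad R_D(\Psi*\Phi)=\Psi*R_D\Phi .
\end{equation}
For $z\in\Zg$ we have $L_{z^t}=R_z$.

\begin{lem}\label{lem:pseudolocal}
Let $\Phi\in\CS(G)$ and $\xi\in\dX$. If $\Psi\in\Dst$ vanishes near $\xi$, then $\Psi*\Phi$ is Schwartz near $\xi$.
\end{lem}

\begin{proof}
Put $\chi=\beta*1_U*\beta$. Here $U\subset G$ is the preimage of a small neighbourhood of $\xi$, and $\beta\in C_c^\infty(G)$ has integral one and small support around $e$. Then $\chi=1$ near $\xi$, $\chi\Psi=0$, and all derivatives $L_DR_{D'}\chi$ are bounded. By the Leibniz rule, $\Psi=(1-\chi)\Psi$ is a finite sum of terms $L_DR_{D'}\psi$ in which $\psi\in L^2(G,V_\varphi)$ itself vanishes near $\xi$. By \eqref{eq:conv}, it suffices to estimate $L_D(\psi*\Phi)$ for such a $\psi$ and for arbitrary $D\in\U(\g)$ and $\Phi\in\CS(G)$.

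Suppose that $\psi$ vanishes on $K(O')\{a_t\mid t>s\}K$, where $O'$ is an open neighbourhood of $\xi$. Choose a compact neighbourhood $O\subset O'$ of $\xi$. We claim that
\begin{equation}\label{eq:kernel}
\bigl|L_D\bigl(\Phi(y^{-1}\,\cdot)\bigr)(x)\bigr|\leq C_d\,\omega_d(x)\,\omega_1(y)
\end{equation}
for all $x=ka_th$ with $k\in K(O)$, $t\geq0$, $h\in K$, and all $y$ with $\psi(y)\neq0$. Since $\omega_1\in L^2(G)$, the lemma then follows from the Cauchy--Schwarz inequality.

If $r(y)\leq s$, the left side of \eqref{eq:kernel} is $|(L_{\Ad(y^{-1})D}\Phi)(y^{-1}x)|$ with $y$ in a compact set, and the claim is clear. Otherwise $y=k'a_{t'}h'$ with $k'P\notin O'$ and $t'>s$; we may assume $s\geq 0$. Then $k'^{-1}k$ stays in a compact subset of $G\smallsetminus P=NwP$. So $k'^{-1}k=nwp$ with $n\in N$ and $p\in P$ in compact sets. Put
\[
g=k'n,\qquad g_1=(a_{-t'}n^{-1}a_{t'})h',\qquad g_2=(a_{-t}pa_t)h .
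\]
These elements stay in a compact subset of $G$, and
\[
y=g\,a_{t'}\,g_1,\qquad x=g\,wa_t\,g_2,\qquad y^{-1}x=g_1^{-1}w\,a_{t+t'}\,g_2 .
\]
Hence $r(y^{-1}x)=r(x)+r(y)+O(1)$.

The derivative in \eqref{eq:kernel} is obtained by inserting $D^t$ between $y^{-1}$ and $x$, that is, by inserting $\Ad(g^{-1})D^t$ between $g_1^{-1}a_{-t'}$ and $wa_tg_2$. By the Poincar\'e--Birkhoff--Witt theorem, $\Ad(g^{-1})D^t$ is a linear combination, with bounded coefficients, of finitely many fixed products $D_1D_2$ with $D_1\in\U(\p)$ and $D_2\in\U(\bar\n)$. Moving $D_1$ to the far left and $D_2$ to the far right turns them into
\[
\Ad(g_1^{-1}a_{-t'})D_1\qquad\text{and}\qquad\Ad(g_2^{-1}a_{-t}w^{-1})D_2 .
\]
Both stay bounded, because $\Ad(w^{-1})\bar\n=\n$ and $\Ad(a_{-t})|_\p$ is bounded for $t\geq0$. So the left side of \eqref{eq:kernel} is at most $C\omega_{d+1}(y^{-1}x)\leq C'\omega_d(x)\omega_1(y)$.
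\end{proof}

Fix $\tau\in\hat K$, and let $\pi_1,\dots,\pi_m$ be the discrete series representations that contain $\tau$. Let $d_j$ be the formal degree of $\pi_j$, and let $(e_{ji})_i$ be an orthonormal basis of $V_{\pi_j}(\tau)$. Put
\[
\Phi(x)=\sum_{j,i}d_j\,(\pi_j(x)e_{ji},e_{ji}).
\]
By Theorem \ref{thm:classical}(2), $\Phi\in\CS(G)$.

\begin{lem}\label{lem:Phi}\leavevmode
\begin{enumerate}
\item Every $F\in L^2_{ds}(\tau)$, regarded as a function on $G$, belongs to $\Dst$ and satisfies $F*\Phi=F$.
\item There is $z\in\Zg$ such that $R_z\Phi=0$ and such that every element of $L^2_{ac}(\tau)$ equals $R_zg$, as a distribution, for some $g\in L^2_{ac}(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem \ref{thm:BO}(2), each coordinate of $F$ is a finite sum of functions $u(\pi_j(x)v)$, where $v\in V_{\pi_j}(\tau)$ and $u$ is a continuous functional on the smooth vectors. By the Hahn--Banach theorem, $u$ is a finite sum of functionals $(\pi_j(D)\,\cdot\,,v')$ with $v'\in V_{\pi_j}$. So the coordinates of $F$ are finite sums of left derivatives of ordinary matrix coefficients $F_0(x)=(\pi_j(x)v,v')$. These lie in $L^2(G)$, and $F_0*\Phi=F_0$ by the Schur orthogonality relations. Now apply \eqref{eq:conv}.

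(2) Let $z_1,\dots,z_l$ generate $\Zg$, let $\chi_j$ be the infinitesimal character of $\pi_j$, and let ${}^*$ denote the formal adjoint. Put
\[
z=\prod_{j=1}^m\ \sum_{i=1}^l\bigl(z_i-\chi_j(z_i)\bigr)^*\bigl(z_i-\chi_j(z_i)\bigr).
\]
In a unitary representation with infinitesimal character $\chi$, this element acts by the scalar $\prod_j\sum_i|\chi(z_i)-\chi_j(z_i)|^2$. Hence $R_z\Phi=0$. On $H^{\ts,-i\nu}_K$ it acts by a polynomial $q_\sigma(\nu)$, which has no real zeros by Theorem \ref{thm:classical}(3). So $1/q_\sigma$ is bounded on $\RR$. Only finitely many $\sigma$ contribute to $L^2_{ac}(\tau)$, and we obtain $g$ by dividing by $q_\sigma$ in the direct integral of Theorem \ref{thm:BO}(1).
\end{proof}

\begin{prop}\label{prop:ds}
$L^2_{ds}\subset W$.
\end{prop}

\begin{proof}
Fix $\tau\in\hat K$. Consider the smooth functions $f\in L^2(\Gamma\bs G,\varphi)(\tau)$ which have compact support modulo $\Gamma$ and are orthogonal to $(L^2_{res}\oplus L^2_U)(\tau)$. The latter space is finite-dimensional, so these $f$ are dense in $(L^2_{ds}\oplus L^2_{ac})(\tau)$. Their components $F\in L^2_{ds}(\tau)$ are therefore dense in $L^2_{ds}(\tau)$. It suffices to show that each such $F$ is a cusp form.

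By Lemma \ref{lem:Phi}(2), $f=F+R_zg$ with $g\in L^2(\Gamma\bs G,\varphi)$. Let $\xi\in\Omega$. Since $\Gamma$ acts properly on $X\cup\Omega$, there is an open neighbourhood of $\xi$ whose preimage $U\subset G$ is $\Omega$-bounded and disjoint from $\supp f$. By \eqref{eq:localL2} and Lemma \ref{lem:Phi}(1),
\[
\Psi:=F+R_z(1_Ug)\in\Dst .
\]
On $U$ we have $\Psi=f=0$. On the other hand,
\[
\Psi*\Phi=F*\Phi+(1_Ug)*R_z\Phi=F .
\]
By Lemma \ref{lem:pseudolocal}, $F$ is Schwartz near $\xi$. As $\xi$ was arbitrary, $F\in\CS(\Gamma\bs G,\varphi)$. The $(\g,K)$-module generated by $F$ is a finite direct sum of discrete series modules, so $F$ is a cusp form by Lemma \ref{lem:tempered}.
\end{proof}

\subsection{An \texorpdfstring{$L^2$}{L2}-bound for the constant term}

In this section we turn the vanishing of the constant term into a condition that survives $L^2$-limits.

\medskip
Fix $\sigma\in\hat M$ and a unit vector $v\in H^{\ts,0}_K$, as in Theorem \ref{thm:PlG}. Whenever the integrals converge, put
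\[
\Rad_vF(k,t)=\int_K\overline{v(h^{-1})}\otimes\Rad F(k,t,h)\,dh .
\]

\begin{lem}\label{lem:S}
There is a bounded operator $S_v\colon L^2(G,V_\varphi)\to L^2(K\times\RR,V_\sigma\otimes V_\varphi)$ with the following properties.
\begin{enumerate}
\item The Fourier transform of $S_vF(k,t)$ in $t$ is $(e^{i\nu}-1)\hat F(\nu,k)$.
\item If $O\subset\dX$ is open and $|F|\leq C\omega_3$ on $B(O)$, then almost everywhere on $K(O)\times[0,\infty)$,
\begin{equation}\label{eq:S}
S_vF(k,t)=\Rad_vF(k,t+1)-\Rad_vF(k,t).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For compactly supported $F\in L^2(G,V_\varphi)$, define $S_vF$ by \eqref{eq:S} on all of $K\times\RR$. The substitution $x=kna_th$ in the definition of $\hat F$ gives
\[
\hat F(\nu,k)=\int_\RR e^{-i\nu t}\,\Rad_vF(k,t)\,dt .
\]
So (1) holds for these $F$. By Theorem \ref{thm:PlG}(3), $|e^{i\nu}-1|^2\leq Cp_\sigma(\nu)$. The Plancherel theorem on $\RR$ and Theorem \ref{thm:PlG}(1) now give $\|S_vF\|\leq C'\|F\|$. Thus $S_v$ extends to $L^2(G,V_\varphi)$, and (1) persists. For (2), apply \eqref{eq:S} to $1_{\{r\leq j\}}F$ and let $j\to\infty$. The left side converges in $L^2$. The right side converges pointwise on $K(O)\times[0,\infty)$, by Lemma \ref{lem:HC} and dominated convergence.
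\end{proof}

For a finite measure $\mu$ on $K$ write $(\mu*f)(x)=\int_Kf(k^{-1}x)\,d\mu(k)$.

\begin{cor}\label{cor:S}
Let $f\in W$. Let $O\subset\dX$ be open and let $\mu$ be a finite measure on $K$ such that $(\supp\mu)^{-1}\bar O\subset\Omega$. If $F\in L^2(G,V_\varphi)$ agrees with $\mu*f$ on $B(O)$, then $S_vF=0$ on $K(O)\times[0,\infty)$.
\end{cor}

\begin{proof}
Choose cusp forms $f_j\to f$. Let $F_j$ be equal to $\mu*f_j$ on $B(O)$ and to $F$ elsewhere. The set $(\supp\mu)^{-1}B(O)$ is $\Omega$-bounded, so $F_j\to F$ in $L^2(G,V_\varphi)$ by \eqref{eq:localL2}. For the same reason, $|F_j|\leq C_j\omega_3$ on $B(O)$. For $k\in K(O)$ and $t\geq0$,
\[
\Rad F_j(k,t,h)=\int_K\Rad f_j(k_1^{-1}k,t,h)\,d\mu(k_1)=0 .
\]
By Lemma \ref{lem:S}(2), $S_vF_j=0$ on $K(O)\times[0,\infty)$. Now let $j\to\infty$.
\end{proof}

\subsection{The contribution of the residues and of the wave packets}

We apply Corollary \ref{cor:S} to the two remaining summands and then conclude.

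\begin{prop}\label{prop:res}
$L^2_{res}$ is orthogonal to $W$.
\end{prop}

\begin{proof}
Let $\lambda>0$ and $\sigma\in\hat M$. The projection onto $W$ acts on the multiplicity space
\[
I_\Lambda(\sigma_\lambda,\varphi)=E_\Lambda(\sigma_\lambda,\varphi)\oplus U_\Lambda(\sigma_\lambda,\varphi)
\]
as the orthogonal projection onto a subspace $W_0$. By Corollary \ref{cor:U}, $W_0$ contains $U_\Lambda(\sigma_\lambda,\varphi)$. Since the sum is orthogonal, it suffices to prove the reverse inclusion.

Let $u\in W_0$ and $v\in H^{\ts,-\lambda}_K$, so that $c_{u,v}\in W$. Let $O$ be open with $\bar O\subset\Omega$. Apply Corollary \ref{cor:S} with $\mu=\delta_e$ and $F=1_{B(O)}c_{u,v}$, for arbitrary $\sigma_1\in\hat M$ and an arbitrary unit vector $v_1\in H_K^{\ts_1,0}$. By Lemmas \ref{lem:limitset} and \ref{lem:S}(2), and by continuity in $k$, it gives
\[
(e^{-\lambda}-1)\int_K\overline{v_1(h^{-1})}\otimes\langle Ju(k),Jv(h^{-1})\rangle\,dh=0\qquad(k\in K(O)).
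\]
By the Peter--Weyl theorem, the coordinates of all these $v_1$ span a dense subspace of $L^2(K)$. Hence $\langle Ju(k),Jv(e)\rangle=0$ for all $k\in K(\Omega)$ and all $v\in H^{\ts,-\lambda}_K$.

The map $v\mapsto Jv(e)$ from $H^{\ts,-\lambda}_\infty$ to $V_{\ts}$ is continuous. It is onto, as one sees from functions supported in $NwP$. By density, it is still onto on $H^{\ts,-\lambda}_K$. Therefore $Ju$ vanishes on $K(\Omega)$, and by $P$-equivariance at every $g$ with $gP\in\Omega$. So $u\in U_\Lambda(\sigma_\lambda,\varphi)$.
\end{proof}

\begin{prop}\label{prop:ac}
$L^2_{ac}$ is orthogonal to $W$.
\end{prop}

\begin{proof}
Suppose not. The projection onto $W$ is decomposable, so $W$ contains a wave packet $f=E(\psi,v)$. Here $\sigma\in\hat M$, $v\in H_K^{\ts,0}$ is a unit vector, and $\psi(\nu)\in\mathcal H_{\sigma,\nu}$ is a bounded measurable family which is supported in a compact interval $I\subset(0,\infty)$ and is not zero almost everywhere.

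Let $O$ be open with $\bar O\subset\Omega$. Let $\mu$ be a smooth probability density on $K$, supported so close to $e$ that $(\supp\mu)^{-1}\bar O\subset\Omega$. The distributions $\ext\psi(\nu)$ form a bounded set. Hence the smooth sections $u(\nu)=\mu*\ext\psi(\nu)$ are bounded in $L^2(K)$, and
\[
F:=\mu*f=\int_Ic_{u(\nu),v_\nu}\,p_\sigma(\nu)\,d\nu
\]
is a wave packet on $G$. By Theorem \ref{thm:PlG}(2), $F\in L^2(G,V_\varphi)$ and $\hat F(\nu,\cdot)=u(\nu)$ for almost all $\nu>0$.

For almost every $k\in K(O)$, the function $S_vF(k,\cdot)\in L^2(\RR)$ vanishes on $[0,\infty)$, by Corollary \ref{cor:S}. So its Fourier transform $(e^{i\nu}-1)\hat F(\nu,k)$ belongs to the Hardy space of a half-plane. This transform vanishes for $\nu>\max I$, and hence vanishes identically by the theorem of F.~and M.~Riesz. Thus $\mu*\ext\psi(\nu)=0$ on $K(O)$ for almost all $\nu$.

Letting $\mu$ run through a Dirac sequence, we get $\psi(\nu)|_O=(\ext\psi(\nu))|_O=0$ for almost all $\nu$. Countably many such sets $O$ cover $\Omega$. So $\psi=0$ almost everywhere, which is a contradiction.
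\end{proof}

\begin{thm}\label{thm:main}
The closure of the space of cusp forms in $L^2(\Gamma\bs G,\varphi)$ is
\[
\overline{\cusp(\Gamma\bs G,\varphi)}=L^2_{ds}\oplus L^2_U .
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:U} and Proposition \ref{prop:ds}, $W$ contains $L^2_{ds}\oplus L^2_U$. By Propositions \ref{prop:res} and \ref{prop:ac}, it is orthogonal to the other two summands of \eqref{eq:plancherel}.
\end{proof}

\end{document}
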